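\documentclass[prd,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{CPT and Neutrino Dark Matter from an Inhomogeneous Big Bang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyle, Finn and Turok found that, on an exactly homogeneous background, the least excited $CPT$-invariant vacuum of a stable right-handed neutrino supplies the observed dark matter if its mass is $4.8\times10^{8}$~GeV. We remove the assumption of homogeneity. For a radiation-type bang with any smooth spatial geometry, we construct the state with the fewest late-time particles among all $CPT$-invariant states, pure or mixed, Gaussian or not. It is Hadamard, and unique up to finitely many modes. We then show: (i) that its particle number is a universal constant times the conformal volume of the bang, up to corrections of second order in gradients, however large the amplitude of the inhomogeneities; (ii) that the same law holds region by region, so that the dark matter is adiabatic at the non-linear level; and (iii) that the production of fermions by short sound waves, which usually grows as the cube of the wavenumber, cancels in this state. At second order in the amplitude, the effect of such a wave is bounded uniformly in its wavenumber.
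\end{abstract}

\maketitle

\section{Introduction}

The early universe was almost, but not exactly, homogeneous. It carried adiabatic curvature perturbations with a nearly scale-invariant power $\Delta^{2}\approx2\times10^{-9}$ \cite{Planck}. Any explanation of the dark matter that rests on the geometry of the Big Bang must work in their presence.

One such explanation is due to Boyle, Finn and Turok (BFT) \cite{BFT,BFTletter}. They continue the radiation-era scale factor $a=a_{0}\tau$ through the bang, so that a Majorana neutrino of mass $M$ has the effective mass $\gamma\tau$, with $\gamma=Ma_{0}$. Among the homogeneous, isotropic, $CPT$-invariant Fock vacua they select the one with the fewest late-time particles. Its comoving number density is
\begin{equation}
\label{nBFT}
n_{0}=I\,(\gamma/\pi)^{3/2},\qquad
I=\frac{1}{2\pi^{2}}\int_{0}^{\infty}dx\,x^{2}\Big[1-\sqrt{1-e^{-x^{2}}}\Big]\approx0.01276,
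\end{equation}
which matches the dark matter if $M=4.8\times10^{8}$~GeV. Later work has checked the ultraviolet regularity of this vacuum, constructed other $CPT$-invariant states of low energy \cite{Beltran,Nadal}, and treated other expansion histories \cite{Duran}. As far as we know, all of it assumes an exact FRW background, where the field splits into independent two-level systems.

This leaves two gaps. At long wavelengths, BFT argue for adiabaticity by applying (\ref{nBFT}) patch by patch. But their vacuum is selected by a global condition, and it has not been defined on a perturbed background. At short wavelengths there is a more serious worry. Inhomogeneities break conformal flatness and so create even massless fermions \cite{Maleknejad,GRT1,GRT2,RediTesi}. For curvature perturbations present from the start of the radiation era, Garani, Redi and Tesi \cite{GRT1} find
\begin{equation}
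\label{nGRT}
n\approx\frac{0.015}{4\pi^{2}}\int\frac{dk}{k}\,k^{3}\Delta^{2}(k).
\end{equation}
If this applied to the $CPT$-symmetric universe, a scale-invariant spectrum extending beyond $k\approx2\times10^{3}\gamma^{1/2}$ would overwhelm (\ref{nBFT}), and the mass prediction would be lost.

In this paper we address both. The key step is to describe the vacuum without using modes. Let $J_{+}$ and $J_{-}$ be the operators which equal $+1$ on positive frequency solutions and $-1$ on negative frequency solutions, according to the outgoing and ingoing observers respectively. We obtain the following results.
\begin{itemize}
\item {\it The vacuum.} Every $CPT$-invariant state contains at least
\begin{equation}
\label{N0}
N_{0}=\tfrac14\Tr\big(1-|A|\big),\qquad A=\tfrac12(J_{+}+J_{-}),
\end{equation}
late-time particles. The bound is attained by the Hadamard state with frequency splitting $\sgn A$.
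\item {\it Long wavelengths.} Let $h_{0}$ be the conformal three-metric of the bang, which may be any smooth metric. In this state, as $\gamma\to\infty$,
\begin{eqnarray}
\label{total}
N_{0}&=&n_{0}\,{\rm Vol}(h_{0})\,\big[1+O(\gamma^{-1})\big],\\
\label{local}
\langle N_{+}[\varphi]\rangle&=&n_{0}\Big[\int\!\varphi\,\sqrt{h_{0}}\,d^{3}x+O(\gamma^{-1/2}\ln\gamma)\Big].
\end{eqnarray}
Here $N_{+}[\varphi]$ counts particles at a fixed time after the bang, weighted by a smooth function $\varphi({\bf x})$.
\item {\it Short wavelengths.} A sound wave with amplitude $\Phi_{0}$ and wavenumber $k\geq\gamma^{1/2}$ changes the density, at order $\Phi_{0}^{2}$, by
\begin{equation}
\label{short}
|\delta n|\leq C\,L^{2}\,\Phi_{0}^{2}\,\gamma^{3/2}.
\end{equation}
Here $C$ does not depend on $k$, and $L=\ln(\gamma^{1/2}\tau_{1})$, where $\tau_{1}$ is the time at which the particles are counted. There is no $k^{3}$ term.
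\end{itemize}
The first two results are non-perturbative in the inhomogeneity, while the third is a statement of second-order perturbation theory. Like BFT, we treat the neutrino as a free field on a prescribed background, and we take it as a hypothesis that the universe is in the least excited $CPT$-invariant state.

The paper is arranged as follows. Section II constructs the vacuum. Sections III and IV treat long and short wavelengths. Section V draws the consequences for the dark matter, and Section VI discusses what remains open. Two adiabatic estimates are derived in the appendices.

\section{$CPT$ invariant vacuum without spatial symmetry}

\subsection{The background and the field}

Consider the metric
\begin{equation}
\label{metric}
ds^{2}=a_{0}^{2}\tau^{2}\big[-d\tau^{2}+h_{ij}(\tau,{\bf x})dx^{i}dx^{j}\big],
\end{equation}
where $h_{\tau}$ is a smooth family of metrics on a closed spin three-manifold $\Sigma$, with $h_{-\tau}=h_{\tau}$. These are synchronous coordinates, with proper time $t=a_{0}\tau^{2}/2$. The quasi-isotropic radiation solutions of Lifshitz and Khalatnikov \cite{LK} have this form, with $h_{0}$ arbitrary. We will not need Einstein's equations in this section or the next.

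Rescale the neutrino field by $a^{3/2}(\det h_{\tau}/\det h_{0})^{1/4}$, and identify spinors at different times by parallel transport \cite{BGM}. The Dirac equation becomes
\begin{equation}
\label{H}
i\partial_{\tau}\psi=H(\tau)\psi,\qquad H(\tau)=D_{\tau}\sigma_{1}+\gamma\tau\,\sigma_{3}.
\end{equation}
Here $D_{\tau}=D_{-\tau}$ is the Dirac operator of $h_{\tau}$, acting on a fixed Hilbert space of two-spinors, and the Pauli matrices act on a separate factor $\mathbb{C}^{2}$. This equation is smooth at $\tau=0$. It has two symmetries:
\begin{itemize}
\item {\it Charge conjugation.} There is an anti-unitary $\Gamma$ with $\Gamma^{2}=1$, $\Gamma H\Gamma=-H$ and $\Gamma\sigma_{3}\Gamma=-\sigma_{3}$.
\item {\it Reflection through the bang.} We have $\sigma_{3}H(-\tau)\sigma_{3}=-H(\tau)$, so $\sigma_{3}\psi(-\tau)$ is a solution whenever $\psi(\tau)$ is.
\end{itemize}

To quantize, we use the self-dual formalism \cite{Araki}. The Majorana field $B(f)$ is linear in the data $f$ at $\tau=0$, with $B(f)^{\dagger}=B(\Gamma f)$ and $\{B(f)^{\dagger},B(g)\}=\langle f,g\rangle$. Any state defines an operator $Q$ by
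\begin{equation}
\label{Q}
\langle B(f)^{\dagger}B(g)\rangle=\langle f,Qg\rangle,\qquad 0\leq Q\leq1,\qquad\Gamma Q\Gamma=1-Q.
\end{equation}
A Fock vacuum corresponds to a self-adjoint $J$ with $J^{2}=1$ and $\Gamma J\Gamma=-J$; it has $Q=(1+J)/2$. If $\{e\}$ is an orthonormal basis of the space $J=+1$, the $B(e)$ are its creation operators. The expected number of its particles, in an arbitrary state, is then
\begin{equation}
\label{N}
\langle N\rangle=\sum_{e}\langle e,(1-Q)e\rangle.
\end{equation}

\subsection{The in/out bases}

To count the particles present at a time $\tau_{1}$, we smoothly halt the evolution of $h_{\tau}$ after that time, so that it is constant for $|\tau|\geq\tau_{2}$. Each eigenmode of $D$ then obeys the FRW mode equation, with its eigenvalue in place of the momentum, and we define outgoing positive frequency as BFT do. Evolving back to $\tau=0$ gives $J_{+}$. The way in which the evolution is halted does not matter, to any order in $1/\gamma$ (Appendix A). By reflection, the ingoing splitting is $J_{-}=-\sigma_{3}J_{+}\sigma_{3}$. We write $N_{\pm}$ for the corresponding particle numbers.

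Now define
\begin{equation}
\label{AE}
A=\tfrac12(J_{+}+J_{-}),\qquad E=\tfrac12(J_{+}-J_{-}),\qquad\text{so that}\qquad A^{2}+E^{2}=1,\quad AE+EA=0.
\end{equation}
The in and out vacua are adiabatic vacua of infinite order, and hence Hadamard. This property is preserved by smooth evolution, and two Hadamard two-point functions differ by a smooth kernel \cite{Hollands,SV,GS}. Thus $E$ has a smooth kernel and, in particular, is compact. It follows that $A$ has a complete set of eigenvectors, and that $\ker A$ is finite dimensional.

We can now use the standard normal form for a pair of projections \cite{Halmos}. Choose an orthonormal basis for the positive spectral subspace of $A$, with $Ae_{j}=\cos\lambda_{j}\,e_{j}$ and $0\leq\lambda_{j}<\pi/2$. When $\lambda_{j}>0$, put $f_{j}=Ee_{j}/\sin\lambda_{j}$. By (\ref{AE}) the $f_{j}$ are orthonormal, $Af_{j}=-\cos\lambda_{j}\,f_{j}$, and on the span of $e_{j}$ and $f_{j}$
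\begin{equation}
\label{block}
J_{\pm}=\left[\begin{array}{rr}\cos\lambda_{j}&\pm\sin\lambda_{j}\\ \pm\sin\lambda_{j}&-\cos\lambda_{j}\end{array}\right].
\end{equation}
Outside $\ker A$, the out and in positive frequency spaces therefore have the bases
\begin{equation}
\label{epm}
e_{j}^{\pm}=\cos(\lambda_{j}/2)\,e_{j}\pm\sin(\lambda_{j}/2)\,f_{j},
\end{equation}
and the Bogoliubov coefficients between them are $|\beta_{j}|=\sin\lambda_{j}$. On $\ker A$ we have $J_{-}=-J_{+}$.

\subsection{$CPT$ invariant states}

The anti-unitary map $i\Gamma\sigma_{3}$ commutes with $\Gamma$ and exchanges $J_{+}$ with $J_{-}$. It defines an anti-linear symmetry $\Theta B(f)=B(i\Gamma\sigma_{3}f)$ of the field algebra, which relates the points $(\tau,{\bf x})$ and $(-\tau,{\bf x})$. This is the form that $CPT$ takes when $\Sigma$ has no isometries. On flat FRW it differs from the operation of \cite{BFT} by a parity transformation, and composing it with an isometry changes nothing below.

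We call a state $CPT$ invariant if $\langle\Theta O\rangle=\langle O\rangle^{\ast}$ for every operator $O$. Every such state satisfies
\begin{equation}
\label{equal}
\langle N_{+}\rangle=\langle N_{-}\rangle.
\end{equation}

\subsection{The preferred $CPT$ invariant vacuum}

Insert the bases (\ref{epm}) in (\ref{N}) and add the two results. The cross terms between $e_{j}$ and $f_{j}$ cancel. Within each eigenspace of $A$, the vectors $\Gamma f_{j}$ and $e_{j}$ are two orthonormal bases of the same space. By (\ref{Q}), the sum of the $\langle f_{j},(1-Q)f_{j}\rangle$ over that eigenspace equals the sum of the $1-\nu_{j}$, where
\begin{equation}
\nu_{j}=\langle e_{j},(1-Q)e_{j}\rangle=\langle B(e_{j})B(e_{j})^{\dagger}\rangle\geq0.
\end{equation}
Similarly, $\ker A$ contributes $\frac12\dim\ker A$ to $\langle N_{+}\rangle+\langle N_{-}\rangle$. So, in any state whatsoever,
\begin{equation}
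\label{identity}
\tfrac12\big(\langle N_{+}\rangle+\langle N_{-}\rangle\big)=N_{0}+\sum_{j}\nu_{j}\cos\lambda_{j},\qquad
N_{0}=\sum_{j}\sin^{2}\frac{\lambda_{j}}{2}+\frac14\dim\ker A.
\end{equation}
This $N_{0}$ is the quantity (\ref{N0}). All terms are non-negative, so the identity also holds when the sums diverge. It has three consequences.
\begin{itemize}
\item {\it Minimality.} By (\ref{equal}), every $CPT$-invariant state has $\langle N_{+}\rangle\geq N_{0}$. Equality holds for the Gaussian state with
\begin{equation}
Q_{0}=\tfrac12(1+S),\qquad S=\sgn A\qquad(\sgn\,0=0),
\end{equation}
which is $CPT$ invariant because $A$ is. On flat FRW this is the BFT vacuum.
\item {\it Uniqueness.} Equality requires every $\nu_{j}$ to vanish, so the state must be annihilated by every $B(e_{j})^{\dagger}$. This fixes it completely, except on the finitely many modes in $\ker A$.
\item {\it Regularity.} From (\ref{AE}),
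\begin{equation}
S-J_{+}=-E-E\,\frac{S}{1+|A|}\,E.
\end{equation}
The right side has a smooth kernel, since $E$ does and the middle factor is bounded. Hence the state is Hadamard.
\end{itemize}
Taking the sign of an operator that averages the past and future splittings is also the idea behind the fermionic projector state, which was shown to be Hadamard for weak external potentials in \cite{FMR}. Here it arises from minimizing the particle number.

\section{The $CPT$ invariant vacuum at long wavelengths}

Hold the geometry fixed, and let $\epsilon=\gamma^{-1/2}$ be small. This is the comoving Hubble radius at the time when the Hubble rate equals $M$. In this section, constants $C$ may depend on the geometry and on $\varphi$, but not on $\epsilon$. We write $\|\cdot\|_{2}$ for the Hilbert--Schmidt norm. With $s=\tau/\epsilon$ and $d_{s}=\epsilon D_{\epsilon s}$, the Hamiltonian becomes $d_{s}\sigma_{1}+s\sigma_{3}$. Let $U(s)$ be the evolution from $0$ to $s$, and $J_{+}(s)=U(s)J_{+}U(s)^{\dagger}$.

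\subsection{A comparison background}

First suppose that $h_{\tau}=h_{0}$ at all times, and denote quantities on this background by a bar. Let $d_{0}\xi_{j}=p_{j}\xi_{j}$, with $\xi_{j}$ orthonormal. Each eigenmode gives the two-level Hamiltonian $p\sigma_{1}+s\sigma_{3}$. Let ${\bf j}(p,s)$ be its outgoing splitting: the solution of $i\partial_{s}{\bf j}=[p\sigma_{1}+s\sigma_{3},{\bf j}]$ which tends to $\sigma_{3}$ as $s\to\infty$. Then $\bar J_{+}={\bf j}(d_{0},0)$.

The in/out coefficient of this two-level problem is $|\beta|^{2}=e^{-\pi p^{2}}$ \cite{BFT}. Hence $\bar A$ has eigenvalues $\pm(1-e^{-\pi p_{j}^{2}})^{1/2}$, and
\begin{equation}
\bar N_{0}=\sum_{j}n(p_{j}),\qquad n(p)=\tfrac12\Big[1-\sqrt{1-e^{-\pi p^{2}}}\Big]=\tfrac12\sum_{l\geq1}c_{l}\,e^{-l\pi p^{2}}.
\end{equation}
The binomial coefficients $c_{l}$ are positive and sum to one. In terms of them, $I=(8\pi^{3/2})^{-1}\sum_{l}c_{l}l^{-3/2}$.

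The spinor trace of the heat kernel $e^{-tD_{0}^{2}}$ at coincident points is $2(4\pi t)^{-3/2}+O(1+t^{-1/2})$, uniformly in ${\bf x}$ and $t>0$ \cite{BGV}. Setting $t=l\pi\epsilon^{2}$ and summing over $l$ gives
\begin{equation}
\label{heat}
\sum_{j}n(p_{j})|\xi_{j}({\bf x})|^{2}=n_{0}\big[1+O(\epsilon^{2})\big].
\end{equation}

\subsection{The total number}

On the true background the eigenmodes of $D_{\tau}$ mix, and we need to control this at all momenta. In Appendix A we show that, for $s\geq0$,
\begin{subequations}
\begin{eqnarray}
\label{est1}
\|J_{+}-\bar J_{+}\|_{2}&\leq&C\epsilon^{1/2},\\
\label{est2}
\|J_{+}(s)-{\bf j}(d_{s},s)\|&\leq&C\epsilon^{2},\\
\label{est3}
\|{\bf j}(p,s)-\sigma_{3}\|&\leq&C(1+|p|)/(1+s).
\end{eqnarray}
\end{subequations}

To use (\ref{est1}), note that $A^{2}+E^{2}=1$ lets us write (\ref{N0}) as a squared length:
\begin{equation}
8N_{0}=\big\|1-|A|\big\|_{2}^{2}+\|E\|_{2}^{2}.
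\end{equation}
Next, if $|a\rangle$ and $|\bar a\rangle$ are eigenbases of $A$ and $\bar A$, then for any real function $g$
\begin{equation}
\label{overlap}
\|g(A)-g(\bar A)\|_{2}^{2}=\sum_{a,\bar a}|g(a)-g(\bar a)|^{2}\,|\langle a|\bar a\rangle|^{2}.
\end{equation}
In particular, $\||A|-|\bar A|\|_{2}\leq\|A-\bar A\|_{2}$. The triangle inequality now gives
\begin{equation}
\big|\sqrt{8N_{0}}-\sqrt{8\bar N_{0}}\big|\leq\big(\|A-\bar A\|_{2}^{2}+\|E-\bar E\|_{2}^{2}\big)^{1/2}=\|J_{+}-\bar J_{+}\|_{2}\leq C\epsilon^{1/2}.
\end{equation}
By (\ref{heat}), $\bar N_{0}^{1/2}$ is of order $\epsilon^{-3/2}$. The relative error is therefore $O(\epsilon^{2})$, which establishes (\ref{total}).

\subsection{The local density}

Let $P_{+}(s)=(1+J_{+}(s))/2$ and $P_{+}=P_{+}(0)$. We define $N_{+}[\varphi]$, at a fixed time $\tau=\epsilon s\leq\tau_{1}$, as the second quantization of $P_{+}(s)\varphi P_{+}(s)$. In the preferred vacuum,
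\begin{equation}
\label{Nphi}
\langle N_{+}[\varphi]\rangle=\Tr\big(Z^{\dagger}U^{\dagger}\varphi\,UZ\big),\qquad Z=P_{+}(1-Q_{0})^{1/2}=P_{+}\,g(A),
\end{equation}
where $g(a)=1,\,2^{-1/2},\,0$ for $a<0,\,a=0,\,a>0$. We evaluate this in two steps.

{\it Where the particles are made.} For $\bar a\neq0$ we have $|g(a)-g(\bar a)|\leq|a-\bar a|/|\bar a|$. The non-zero eigenvalues of $\bar A$ satisfy $|\bar a|\geq\epsilon/C$, because the spectrum of $D_{0}$ is discrete. So (\ref{overlap}) and (\ref{est1}) give
\begin{equation}
\|g(A)-g(\bar A)\|_{2}^{2}\leq C\epsilon^{-1}+\dim\ker\bar A,
\end{equation}
and hence $\|Z-P_{+}\bar Z\|_{2}=O(\epsilon^{-1/2})$. Since $\|Z\|_{2}^{2}=N_{0}=O(\epsilon^{-3})$, replacing $Z$ by $P_{+}\bar Z$ in (\ref{Nphi}) costs $O(\epsilon^{-2})$. Moreover $\bar Z\bar Z^{\dagger}=\sum_{j}n(p_{j})|\psi_{j}\rangle\langle\psi_{j}|$, where $\psi_{j}$ is $\xi_{j}$ times the $+1$ eigenvector of ${\bf j}(p_{j},0)$. Thus
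\begin{equation}
\label{sumphi}
\langle N_{+}[\varphi]\rangle=\sum_{j}n(p_{j})\langle\phi_{j}(s),\varphi\,\phi_{j}(s)\rangle+O(\epsilon^{-2}),\qquad\phi_{j}(s)=U(s)P_{+}\psi_{j}.
\end{equation}

{\it How far they drift.} The operator $i[d_{s},\varphi]\sigma_{1}$ has norm $O(\epsilon)$ and anticommutes with $\sigma_{3}$. Using also $(1-\sigma_{3})P_{+}(s)=\frac12(1-\sigma_{3})(J_{+}(s)-\sigma_{3})$, we find
\begin{equation}
\label{drift}
\big|\partial_{s}\langle\phi_{j},\varphi\,\phi_{j}\rangle\big|\leq C\epsilon\,\|(1-\sigma_{3})\phi_{j}\|\leq C\epsilon\,\|(J_{+}(s)-\sigma_{3})U\psi_{j}\|.
\end{equation}
Now $d_{s}$ commutes with the Hamiltonian at time $s$, and ellipticity gives $\|(\partial_{s}d_{s})\psi\|\leq C\epsilon\|(1+d_{s}^{2})^{1/2}\psi\|$. By Gronwall's inequality, $\|(1+d_{s}^{2})^{1/2}U\psi_{j}\|\leq C(1+|p_{j}|)$ for all $s\leq\tau_{1}/\epsilon$. With (\ref{est2}) and (\ref{est3}), the right side of (\ref{drift}) is therefore at most
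\begin{equation}
C\epsilon\Big[\frac{1+|p_{j}|}{1+s}+\epsilon^{2}\Big].
\end{equation}
Its integral over $s$ is $O(\epsilon\ln\epsilon^{-1})(1+|p_{j}|)$.

Finally, $\phi_{j}(0)=\psi_{j}+O(\epsilon^{2})$ by (\ref{est2}), and $\sum_{j}n(p_{j})(1+|p_{j}|)=O(\epsilon^{-3})$ by the heat kernel bound. So we may replace $\phi_{j}(s)$ by $\psi_{j}$ in (\ref{sumphi}), at a cost $O(\epsilon^{-2}\ln\epsilon^{-1})$. Eq.~(\ref{heat}) then yields (\ref{local}).

\section{The $CPT$ invariant vacuum at short wavelengths}

The expansion above says nothing about structure on scales below $\gamma^{-1/2}$, which is what dominates (\ref{nGRT}). For these scales we expand in the amplitude instead.

\subsection{Sound waves through the bang}

Take a flat torus of volume $V$, much larger than $\gamma^{-1/2}$, with antiperiodic spinors. In Newtonian gauge, a regular sound wave in the radiation fluid has potential $\Phi=\Phi_{0}F(\tau)\cos{\bf k}\cdot{\bf x}$, where
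\begin{equation}
\label{F}
F(\tau)=\frac{3j_{1}(c_{s}k\tau)}{c_{s}k\tau}=\frac34\int_{-1}^{1}dy\,(1-y^{2})\,e^{iyc_{s}k\tau},\qquad c_{s}=\frac{1}{\sqrt3}.
\end{equation}
This is the even mode selected by $CPT$ \cite{BFTletter}. We write it as $F=\int d\nu\,\tilde F(\nu)e^{i\nu\tau}$. Taken over both sides of the bang, it contains only frequencies $|\nu|\leq c_{s}k$.

To first order in $\Phi$, the rescaled Dirac Hamiltonian is $\boldsymbol\alpha\cdot{\bf p}+\gamma\tau\sigma_{3}+\{\Phi,\boldsymbol\alpha\cdot{\bf p}\}+\gamma\tau\Phi\sigma_{3}$, where $\boldsymbol\alpha\cdot{\bf p}=D\sigma_{1}$. We take this as our prescribed background. The perturbation connects momenta ${\bf p}$ and ${\bf q}={\bf p}\pm{\bf k}$, with
\begin{equation}
\label{dH}
\delta H_{\bf pq}=\tfrac12\Phi_{0}F(\tau)\big[\boldsymbol\alpha\cdot({\bf p}+{\bf q})+\gamma\tau\sigma_{3}\big].
\end{equation}
Both symmetries of Section II still hold, so $N_{0}$ is still given by (\ref{N0}).

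When $\gamma\neq0$ we switch the wave off at a time $\tau_{1}\geq10\gamma^{-1/2}$, replacing $F$ by $F(\tau)\chi(\tau/\tau_{1})$. Here $\chi$ is a fixed real, even Schwartz function with $\chi(0)=1$, whose Fourier transform is supported in $[-1,1]$. For $k\geq\gamma^{1/2}$, the new $\tilde F$ is supported in $|\nu|\leq0.7k$, and $\int|\tilde F|d\nu\leq C$. In this section, constants depend only on $\chi$.

\subsection{The particle number at second order}

A bar now denotes the unperturbed FRW background, with $\bar J\equiv\bar J_{+}$. Write the interaction-picture evolution from $\tau=-\infty$ to $+\infty$ as $\exp[-i(W+W_{2}+\dots)]$, where
\begin{equation}
W=\int_{-\infty}^{\infty}d\tau\,\delta H_{I}(\tau),\qquad W_{2}=-\frac i2\int_{\tau>\tau'}d\tau\,d\tau'\,[\delta H_{I}(\tau),\delta H_{I}(\tau')].
\end{equation}
The number $N_{0}$ is unchanged if $J_{+}$ and $J_{-}$ are conjugated by the same unitary. So we may set $J_{-}=\bar J_{-}$ and $J_{+}=\bar J+J_{1}+J_{2}+\dots$, with
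\begin{equation}
J_{1}=i[W,\bar J],\qquad J_{2}=i[W_{2},\bar J]+\tfrac i2[W,J_{1}].
\end{equation}
This is the essential point: the preferred vacuum depends on the wave only through integrals over the whole time axis.

Now $A=\bar A+\frac12(J_{1}+J_{2})+\dots$. The first-order change in $N_{0}$ vanishes, since $J_{1}$ is off-diagonal in momentum. Second-order perturbation theory for the eigenvalues of $A$ gives
\begin{equation}
\label{second}
\delta N_{0}=-\frac i8\Tr\big(W_{2}[\bar J,\bar S]\big)-\frac{i}{16}\Tr\big([\bar S,W]J_{1}\big)-\frac18\sum_{a>0>b}\frac{|\langle a|J_{1}|b\rangle|^{2}}{a-b},
\end{equation}
where $a$ and $b$ run over the eigenvalues of $\bar A$. Pairs of eigenvalues with the same sign cancel out of $\Tr|A|$. The estimates below show that the sums converge absolutely.

\subsection{The massless limit}

When $\gamma=0$ we have $\bar A=\bar S=\bar J$, and (\ref{second}) reduces to $\delta N_{0}=\|J_{1}\|_{2}^{2}/32$. The entries of $J_{1}$ are $\pm2i$ times the matrix elements of $W$ between a positive frequency mode $u_{\bf p}$ and a negative frequency mode $v_{\bf q}$. These are
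\begin{equation}
\label{zero}
\tfrac12\Phi_{0}(p-q)\,u_{\bf p}^{\dagger}v_{\bf q}\int_{-\infty}^{\infty}d\tau\,F(\tau)e^{i\Omega\tau}=0,\qquad\Omega\equiv p+q\geq k>c_{s}k.
\end{equation}
So no particles are made at this order. It is well known that pair creation needs a timelike four-momentum (see, e.g., \cite{GRT2}), and a sound wave has none to offer. The non-zero result (\ref{nGRT}) arises because there the wave is switched on at $\tau=0$.

Note that $CPT$ symmetry alone is not enough. The ground state of $H(0)$ is also $CPT$ invariant. Its pair amplitude is $\frac12\Phi_{0}(p-q)u_{\bf p}^{\dagger}v_{\bf q}$ times
\begin{equation}
-\frac{F(0)}{\Omega}-i\int_{0}^{\infty}d\tau\,F(\tau)e^{i\Omega\tau}=\frac1\Omega\int d\nu\,\tilde F(\nu)\,\frac{\nu^{2}}{\Omega^{2}-\nu^{2}}>0,
\end{equation}
where the first term comes from the initial state. By dimensional analysis, that state has a density proportional to $\Phi_{0}^{2}k^{3}$.

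\subsection{The massive case}

Use units with $\gamma=1$, and let $k\geq1$, $L=\ln\tau_{1}$ and $m=\min(p,q)$. We need four facts.
\begin{enumerate}
\item Since $F$ falls as $(k\tau)^{-2}$ and $p+q\leq k+2m$,
\begin{equation}
\label{crude}
\int d\tau\,\|\delta H_{\bf pq}\|\leq C|\Phi_{0}|\Big[\frac{p+q}{k}+\frac{\ln(k\tau_{1})}{k^{2}}\Big]\leq C|\Phi_{0}|L\,(1+m).
\end{equation}
This bounds $W_{\bf pq}$. It also gives $\|(W_{2})_{\bf pp}\|\leq C\Phi_{0}^{2}L^{2}(1+p)^{2}$.
\item The cancellation (\ref{zero}) persists unless one member of the pair has low momentum. In Appendix B we show that, for every $l$ and uniformly in $k$,
\begin{equation}
\label{pair}
\|(J_{1})_{\bf pq}\|\leq C_{l}\,|\Phi_{0}|L\,(1+m)^{-l}.
\end{equation}
Summing over momenta gives $\|J_{1}\|_{2}^{2}\leq C\Phi_{0}^{2}L^{2}V$.
\item By (\ref{block}), $\bar J-\bar S$ has norm $2\sin(\lambda/2)\leq\sqrt2\,e^{-\pi p^{2}/2}$ at momentum $p$.
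\item One of $p$ and $q$ is at least $1/2$. So every denominator that contributes to (\ref{second}) obeys $a-b\geq(1-e^{-\pi/4})^{1/2}>1/2$.
\end{enumerate}
The first term in (\ref{second}) involves only the diagonal blocks of $W_{2}$, and facts 1 and 3 bound it by $C\Phi_{0}^{2}L^{2}V$. The same bound holds for the second term, by the Schwarz inequality and facts 1--3, since $\|[\bar S,W]\|_{2}\leq\|J_{1}\|_{2}+\|[\bar S-\bar J,W]\|_{2}$. It holds for the third term by facts 2 and 4. Dividing by $V$ and restoring $\gamma$, we obtain (\ref{short}).

\section{Predictions for cosmology}

\subsection{Adiabaticity}

Suppose now that (\ref{metric}) solves Einstein's equations with a radiation fluid. Since $\partial_{\tau}h=O(\tau)$, the Hamiltonian constraint gives
\begin{equation}
8\pi G\rho=\frac{3}{a_{0}^{2}\tau^{4}}\big[1+O(\tau^{2})\big],
\end{equation}
and the momentum constraint shows that the fluid moves relative to the coordinates with velocity $O(\tau^{3})$. So, at the bang, the entropy per unit $h_{0}$-volume is the same at every point, and equals its FRW value. The entropy in a comoving region then stays constant, up to a flux of order $\tau^{4}$.

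By (\ref{local}), the particle number in a region is proportional to the same volume. Thus, in every region that is large compared with $\gamma^{-1/2}$ and still outside the horizon, the ratio of particle number to entropy takes the value computed in \cite{BFT} for FRW:
\begin{equation}
\label{Y}
Y_{dm}=\frac{3I}{2\pi^{2}}\Big(\frac{15}{g_{\ast}}\Big)^{1/4}\Big(\frac{M}{\hat\mu}\Big)^{3/2},\qquad\hat\mu=(4\pi G/3)^{-1/2},\quad g_{\ast}=106.75.
\end{equation}
There is no primordial isocurvature mode in the mean dark matter density, at any order in the amplitude of the perturbations. This holds even if $h_{0}$ is far from flat, or is not conformally flat.

\subsection{Dark matter mass}

The observed dark matter mass per unit entropy is $4.2\times10^{-10}$~GeV. Equating this to $MY_{dm}$ gives $M=4.8\times10^{8}$~GeV, now for an inhomogeneous bang. By (\ref{identity}), no other $CPT$-invariant state has fewer particles. Since $MY_{dm}$ increases with $M$, it follows that
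\begin{equation}
M\leq4.8\times10^{8}~{\rm GeV}
\end{equation}
for every $CPT$-invariant state on these backgrounds, up to the corrections in (\ref{total}).

For this mass, the length $\gamma^{-1/2}$ has been stretched to about $100$~m today. The expansion parameter of Section III is therefore about $3\times10^{-21}$ for perturbations on a scale of one megaparsec.

\subsection{Small-scale power}

At second order, waves with different wavevectors contribute independently. For an ensemble of sound waves with $k\geq\gamma^{1/2}$, Eq.~(\ref{short}) gives
\begin{equation}
\frac{|\delta n|}{n_{0}}\leq C L^{2}\int\frac{dk}{k}\,\Delta^{2}(k),
\end{equation}
where $C$ is a pure number that we have not evaluated. Compared with (\ref{nGRT}), the factor $k^{3}\gamma^{-3/2}$ is gone. That factor reaches about $6\times10^{13}$ at the comoving thermal wavenumber $k=aT$. At order $\Delta^{2}$, then, the predicted abundance depends only logarithmically on how far a scale-invariant spectrum extends.

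\section{Discussion}

We have extended the $CPT$-invariant vacuum from FRW to a bang with no spatial symmetry, and shown that it has the fewest particles of any $CPT$-invariant state. Its abundance is proportional to the local entropy, and it is insensitive to short sound waves at leading order. We close with some remarks on the limits of these results.
\begin{itemize}
\item Sections III and IV use different expansions. We have not obtained a single non-perturbative bound that covers structure on all scales at once.
\item Two sound waves can carry a timelike total four-momentum, so we expect production at order $\Delta^{4}$. Dimensional analysis suggests a relative size $\Delta^{4}k^{3}\gamma^{-3/2}$, which is a few times $10^{-4}$ at $k=aT$. This is only an estimate.
\item In Section IV we omitted second-order terms in the metric. At order $\Phi_{0}^{2}$ they enter only through their spatial average, in the first term of (\ref{second}). They therefore affect only the low-momentum modes that are already populated in FRW.
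\item We used the sound waves of a perfect fluid. The cancellation (\ref{zero}) needs only that the wave contain no timelike frequencies, but dissipation can spoil this, and we have not treated it.
\item Graviton-mediated scattering in the plasma is a separate source of these neutrinos \cite{Garny}, which depends on the highest temperature at which the plasma description applies. It lies outside the free-field treatment used here and in \cite{BFT}.
\end{itemize}

\appendix

\section{The outgoing splitting on an inhomogeneous background}

Here we derive (\ref{est1})--(\ref{est3}). The method is the familiar one of superadiabatic projections \cite{Nenciu,Hollands,GS}, arranged so that the estimates are uniform in $\epsilon$ down to $s=0$, where the mass vanishes.

\subsection{Orders}

For $s\geq0$, put $\omega=[p^{2}+(1+s)^{2}]^{1/2}$. We say that a matrix function $f(p,s)$ has order $m$ if $|\partial_{p}^{a}\partial_{s}^{b}f|\leq C_{ab}\,\omega^{m-a}$ for all $a$ and $b$.

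We say that a family of operators $X(s)$, with $0\leq s\leq s_{2}\equiv\tau_{2}/\epsilon$, has order $m$ if it and each of its $s$-derivatives is $(1+s)^{m}$ times a semiclassical pseudodifferential operator of order $m$, with parameter $\hbar=\epsilon/(1+s)$ and uniformly bounded seminorms. In both cases we write $\mathcal O_{m}$ for a quantity of order $m$. For operators, $\omega$ means $\omega(d_{s},s)$.

We use the following standard facts of the semiclassical calculus \cite{DS,Zworski}.
\begin{itemize}
\item Orders add under multiplication. The exponential of a quantity of negative order has its usual Taylor expansion, with remainders of the corresponding order.
\item If $f=\mathcal O_{m}$, then $f(d_{s},s)=\mathcal O_{m}$, and it depends smoothly on the metric.
\item Powers of $\omega$ have scalar principal symbol, so $[\omega^{r},\mathcal O_{m}]=\mathcal O_{m+r-1}$.
\item If $X=\mathcal O_{m}$, then $\|X\|\leq C(1+s)^{m}$ for $m\leq0$, and $\|X\|_{2}\leq C\epsilon^{-3/2}(1+s)^{m+3/2}$ for $m\leq-2$.
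\end{itemize}

\subsection{The iteration}

Let $H$ be either $p\sigma_{1}+s\sigma_{3}$ or $d_{s}\sigma_{1}+s\sigma_{3}$. Let $\kappa$ be either $1$ or $\epsilon^{2}(1+s)$, which is bounded for $s\leq s_{2}$. Suppose that $\Pi=\mathcal O_{0}$ is self-adjoint and satisfies
\begin{equation}
\label{hyp}
\Pi^{2}=1,\qquad H=\omega\Pi+\mathcal O_{0},\qquad r\equiv i\partial_{s}\Pi-[H,\Pi]=\kappa\,\mathcal O_{-m},\qquad m\geq0.
\end{equation}
The residual $r$ is anti-Hermitian, and it anticommutes with $\Pi$ because $\Pi^{2}=1$. Define
\begin{equation}
X=\tfrac i4\,\omega^{-1/2}r\,\omega^{-1/2}=\kappa\,\mathcal O_{-m-1},\qquad\tilde\Pi=e^{iX}\Pi e^{-iX}.
\end{equation}
Then $X$ is self-adjoint, and anticommutes with $\Pi$ up to $\kappa\,\mathcal O_{-m-2}$. Hence $\tilde\Pi-\Pi=-2i\Pi X+\kappa\,\mathcal O_{-m-2}$, and
\begin{equation}
[H,\tilde\Pi-\Pi]=-4i\omega X+\kappa\,\mathcal O_{-m-1}=r+\kappa\,\mathcal O_{-m-1}.
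\end{equation}
Also $\partial_{s}(\tilde\Pi-\Pi)=\kappa\,\mathcal O_{-m-1}$. So $\tilde\Pi$ satisfies (\ref{hyp}) with $m$ replaced by $m+1$.

Starting from a $\Pi_{0}$ with $m=0$, we obtain $\Pi_{n}$ with residual $r_{n}=\kappa\,\mathcal O_{-n}$. Let $U(s,s')$ be the evolution from $s'$ to $s$. The exact solution of $i\partial_{s}J=[H,J]$ which agrees with $\Pi_{n}$ at late times is
\begin{equation}
\label{Duhamel}
J(s)=\Pi_{n}(s)-i\int_{s}^{\infty}ds'\,U(s,s')\,r_{n}(s')\,U(s',s).
\end{equation}

\subsection{The two-level problem}

Take $\kappa=1$ and $\Pi_{0}=[p\sigma_{1}+(1+s)\sigma_{3}]/\omega$. Then $H=\omega\Pi_{0}-\sigma_{3}$, so (\ref{hyp}) holds with $m=0$. Every $\Pi_{n}$ tends to $\sigma_{3}$ as $s\to\infty$, so for $n\geq2$ the solution (\ref{Duhamel}) is ${\bf j}(p,s)$.

Each $p$- or $s$-derivative of $U(s,s')$ costs at most a factor $C\omega(p,s')$. So a derivative of total order $b$ of the integral in (\ref{Duhamel}) is bounded by $C\omega^{b+1-n}$, once $n>b+1$. Since $n$ is arbitrary, ${\bf j}=\Pi_{0}+\mathcal O_{-1}$. This gives (\ref{est3}). It also shows that ${\bf j}=\mathcal O_{0}$ and $H=\omega{\bf j}+\mathcal O_{0}$.

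\subsection{The full problem}

Now take $\Pi_{0}(s)={\bf j}(d_{s},s)$. Its explicit $s$-derivative cancels the commutator with $H$, so the residual comes only from the change in $d_{s}$. Since ${\bf j}(\epsilon D_{\tau},s)$ is smooth and even in $\tau=\epsilon s$, the chain rule gives $r_{0}=\epsilon^{2}s\,\mathcal O_{0}$. So (\ref{hyp}) holds with $\kappa=\epsilon^{2}(1+s)$.

For $s\geq s_{2}$ the residual and all the corrections vanish, and $\Pi_{0}$ is the outgoing splitting by definition. Thus (\ref{Duhamel}) represents $J_{+}(s)$. For $n\geq4$, the integral in it has operator norm $O(\epsilon^{2})$, and Hilbert--Schmidt norm at most
\begin{equation}
\label{tail}
C\epsilon^{1/2}\int_{s}^{\infty}ds'\,(1+s')^{5/2-n}\leq C\epsilon^{1/2}(1+s)^{7/2-n}.
\end{equation}
Also $\Pi_{n}-\Pi_{0}=\epsilon^{2}(1+s)\mathcal O_{-1}$, which has norm $O(\epsilon^{2})$. This proves (\ref{est2}).

At $s=0$ the first correction vanishes, because $r_{0}(0)=0$. Hence $\Pi_{n}(0)-\bar J_{+}=\epsilon^{2}\mathcal O_{-2}$, which has Hilbert--Schmidt norm $O(\epsilon^{1/2})$. Together with (\ref{tail}), this proves (\ref{est1}).

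Finally, $\Pi_{n}(s)$ depends only on the geometry near the time $s$. Two ways of halting the evolution after $\tau_{1}$ therefore give the same $\Pi_{n}$ at $s=\tau_{1}/\epsilon$. By (\ref{tail}), their operators $J_{+}$ differ by $O(\epsilon^{n-3})$ in Hilbert--Schmidt norm, for every $n\geq4$.

\section{Pair creation by a sound wave}

Here we derive (\ref{pair}), in units with $\gamma=1$. For $m\leq1$ it follows from (\ref{crude}), so assume $m\geq1$.

First we approximate the outgoing modes on the whole time axis. Let $\omega_{p}=(p^{2}+\tau^{2})^{1/2}$, and let $e_{\pm}$ be the instantaneous eigenvectors of $p\sigma_{1}+\tau\sigma_{3}$. They rotate at the rate $\theta'=-p/2\omega_{p}^{2}$. For a solution $e^{-i\int\omega_{p}}(xe_{+}+ye_{-})$, the mode equation reads
\begin{equation}
x'=\theta'y,\qquad y'+\theta'x=2i\omega_{p}y.
\end{equation}
We solve this by the series $x=\sum x_{l}$, $y=\sum y_{l}$, with $x_{0}=1$, $y_{0}=0$ and
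\begin{equation}
y_{l+1}=\frac{y_{l}'+\theta'x_{l}}{2i\omega_{p}},\qquad x_{l+1}=-\int_{\tau}^{\infty}\theta'y_{l+1}\,d\tilde\tau.
\end{equation}
By induction, $|\partial_{\tau}^{j}x_{l}|\leq Cp^{-2l}\omega_{p}^{-j}$ and $|\partial_{\tau}^{j}y_{l}|\leq Cp^{3-2l}\omega_{p}^{-3-j}$. If we stop at order $l$, the equation fails by $2\omega_{p}y_{l+1}$, whose absolute integral is $O(p^{-2l})$. By unitarity, the exact outgoing mode is then
\begin{equation}
u_{\bf p}(\tau)=\hat u_{\bf p}(\tau)\,e^{-i\int\omega_{p}}+O(p^{-2l}),\qquad|\partial_{\tau}^{j}\hat u_{\bf p}|\leq C\omega_{p}^{-j},
\end{equation}
uniformly for all real $\tau$. The same holds for the other helicity, and for the negative frequency modes $v_{\bf q}$.

Now insert these modes in $\int d\tau\,u_{\bf p}^{\dagger}\delta H_{\bf pq}v_{\bf q}$. By (\ref{crude}), the error terms contribute at most $C|\Phi_{0}|Lm^{1-2l}$. What remains is
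\begin{equation}
\label{osc}
\Phi_{0}\int d\nu\,\tilde F(\nu)\int d\tau\,b(\tau)\,e^{i[\vartheta(\tau)+\nu\tau]},\qquad\vartheta'=\omega_{p}+\omega_{q}\geq k.
\end{equation}
With $w=(m^{2}+\tau^{2})^{1/2}$, the amplitude and phase satisfy $|\partial_{\tau}^{j}b|+|\partial_{\tau}^{j}\vartheta'|\leq C\vartheta'w^{-j}$. To justify the exchange of integrals, include in $b$ a smooth cutoff at $|\tau|\sim R$. It respects these bounds for $R\geq m$, and is removed at the end.

Since $|\nu|\leq0.7k$, we have $\vartheta'+\nu\geq0.3\,\vartheta'$, so the phase is never stationary. Each integration by parts gains a factor $C/(\vartheta'w)$. After $l\geq2$ of them, using $\vartheta'\geq w$, the $\tau$ integral is bounded by
\begin{equation}
C\int d\tau\,\vartheta'\,(\vartheta'w)^{-l}\leq C\int d\tau\,w^{1-2l}\leq Cm^{2-2l}.
\end{equation}
Since $\int|\tilde F|d\nu\leq C$ and $l$ is arbitrary, this proves (\ref{pair}), with constants independent of $k$.

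\end{document}
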